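\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
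\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title{Fixed-point spectra of Kazhdan groups\\ on noncommutative $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sets of exponents $p\ge2$ at which a group with Kazhdan's property (T) can have the fixed point property on noncommutative $L^p$ spaces. For commutative $L^p$ spaces this set is always an interval, as conjectured by Dru\c{t}u and proved by Marrakchi and de la Salle. We show that for every closed set $P\subset\R$ contained in $(2,\infty)$ there is a Kazhdan group that acts without fixed point on a noncommutative $L^p$ space, $1<p<\infty$, exactly when $p\in P$. The same group has a fixed point on every commutative $L^p$ space. The proof uses the passage from an $L^2$ spectral estimate to a noncommutative $L^p$ Poincar\'e inequality to show that cocycles on a module of matrices are linear up to a bounded error. Clifford symmetry and a trace-scaling automorphism then single out the exponents. As an application, we obtain finitely presented groups whose fixed-point spectrum has arbitrarily many components.
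\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}
Fixed point properties on $L^p$ spaces measure how much of Kazhdan's property (T) survives outside Hilbert space. Bader, Furman, Gelander and Monod \cite{BFGM} proved that an isometric action of a Kazhdan group on an $L^p$ space has a fixed point when $1<p\le2$, and that for higher rank lattices this holds for all $1<p<\infty$. By Pansu's work \cite{Pansu}, the Kazhdan group $\Sp(n,1)$, $n\ge2$, loses the property for large $p$. Chatterji, Dru\c{t}u and Haglund \cite{CDH} asked whether the good exponents always form an interval, and the positive answer became known as Dru\c{t}u's conjecture. It was confirmed for $\ell^p$ by Czuro\'n \cite{Czuron} and by Lavy and Olivier \cite{LO}. Marrakchi and de la Salle \cite{MS} proved it in general, by turning an action on $L^p$ into an action on $L^q$ for every $q>p$. In this work we settle the same question for noncommutative $L^p$ spaces, where the answer is negative.

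We start with the definition. An \emph{action} of a discrete group $G$ on a complex Banach space will always be affine and isometric. It has the form $g\xi=\pi(g)\xi+b(g)$, where $\pi$ is a representation by linear isometries and $b(gh)=b(g)+\pi(g)b(h)$.

\begin{definition}[Noncommutative fixed-point spectrum]
The set $\cF(G)$ consists of the exponents $q\in(1,\infty)$ such that, for every von Neumann algebra $\N$, every action of $G$ on $L^q(\N)$ has a fixed point.
\end{definition}

A countable group has property (T) if and only if $2\in\cF(G)$, and it is then finitely generated \cite{BHV}. Our main result is the following.

\begin{theorem}[Prescribed spectrum]\label{main}
Let $P\subset(2,\infty)$ be a closed subset of $\R$. There is a finitely generated group $G$ with property (T) such that
\[
\cF(G)=(1,\infty)\setminus P .
\]
For $p\in P$, the group acts without fixed point on the $L^p$ space of a hyperfinite algebra of type $\mathrm{II}_\infty$. Every action of $G$ on a commutative $L^q$ space, $1<q<\infty$, has a fixed point.
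\end{theorem}

For instance, one group has a fixed point on every noncommutative $L^q$ space with $q\ne4$, and fails to have one on some noncommutative $L^4$ space. The assumption on $P$ is necessary, so we obtain a classification.

\begin{theorem}[Classification above the exponent $2$]\label{main:class}
A set $U\subset[2,\infty)$ equals $\cF(G)\cap[2,\infty)$ for some discrete Kazhdan group $G$ if and only if $U$ contains $2$ and is relatively open.
\end{theorem}

The proof starts from the argument by which Junge and Wang \cite{JW}, following Huang and Tropp \cite{HT}, turn an $L^2$ spectral gap into a noncommutative $L^p$ Poincar\'e inequality. They double the variables, apply the odd power $\operatorname{sgn}(s)|s|^{p/2}$, use the gap in $L^2$, and return to $L^p$ by a chain rule. We run this argument for random walks on an additive group of matrices, with a comparison of two Dirichlet forms in place of the gap. The doubled object is the second difference $(\pi(a)-1)b(a')$ of a cocycle, which is invariant under swapping $a$ and $a'$.

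\paragraph{From Poincar\'e inequalities to linear cocycles.}
For $p>2$, the $N\times N$ identity matrix, normalized in the Schatten class $S_p$, has Hilbert--Schmidt norm $N^{1/2-1/p}$, which tends to infinity. After multiplication on both sides by random Clifford matrices, it generates a random walk whose Dirichlet form dominates those generated by smaller matrices. We deduce that a Clifford-equivariant cocycle that is bounded on these normalized identities stays at bounded distance from a linear map (Theorem~\ref{thm:linear}). This excludes nonlinear constructions such as the one in \cite{MS}.

The group $G$ is a semidirect product of a module of matrix-valued functions by a group $\Gamma$ that has fixed points for all $q$. The group $\Gamma$ contains the Clifford symmetries, and it identifies a rank one projection with the normalized identities. An equivariant linear map into $L^q(\N)$ can respect these identifications only if $q\in P$.

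\paragraph{Finitely presented groups.}
Disconnected spectra already occur among finitely presented groups.

\begin{cor}\label{cor:fp}
Let $2<p_1<q_1<\dots<p_m<q_m<\infty$. There is a finitely presented Kazhdan group $G$ such that $q_i\in\cF(G)$ and $p_i\notin\cF(G)$ for all $i$.
\end{cor}

\paragraph{Related work.}
To our knowledge, these are the first groups whose noncommutative fixed-point spectrum is shown to be disconnected. The closest earlier work is \cite{MS}. Besides the commutative theorem, it gives fixed points for Kazhdan groups on $S_p$ when $1<p\le2$, and on $L^p(\N)$ when $p\ge2$ and the linear part comes from state-preserving automorphisms. It also records a question of Mimura about exponents $p<2$, which is not our subject here. Olivier \cite{Olivier} showed that property (T) gives a spectral gap for every isometric representation on a noncommutative $L^p$ space, and that higher rank groups have full spectrum. Fixed point theorems for elementary groups over rings are due to Ershov and Jaikin-Zapirain \cite{EJ} and Mimura \cite{Mimura11,Mimura15}. Those for higher rank lattices on all uniformly convex spaces are completed in \cite{dLdlS}. Noncommutative $L^p$ Poincar\'e inequalities are also developed in \cite{GJXZ}.

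Several of our tools have earlier sources. The transfer of a spectral gap by an odd power goes back to Matou\v{s}ek \cite{Matousek}, and for representations to \cite{BFGM,Olivier}. The use of commuting elements to pass from representations to cocycles follows \cite{BFGM,Mimura11}. Placing large finite groups inside an elementary group over a finitely generated ring is an idea of Kassabov \cite{Kassabov}. The link between Clifford moments and self-dual codes is from \cite{NRS,GNW}. The doubling argument in Theorem~\ref{thm:linear} is of the type used by Hyers and Rassias \cite{Rassias}. The disjointness argument in Section~\ref{sec:proof} is a form of the noncommutative Kadec--Pe\l czy\'nski dichotomy \cite{RX}. The commutative case there rests on property $(\alpha)$ of Pisier \cite{Pisier}, which $S_p$ lacks.

\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} recalls the background and constructs the matrix module. Section~\ref{sec:poincare} proves the Poincar\'e inequality and the linearization theorem. Section~\ref{sec:groups} constructs the groups and proves Theorem~\ref{main}. Section~\ref{sec:appl} proves Theorem~\ref{main:class} and Corollary~\ref{cor:fp} and gives examples. The appendices supply fixed points for elementary groups and for a central extension.

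\medskip
\textbf{Notation.}
We write $\kk=\Z[1/2]$. The exponent $q$ always lies in $(1,\infty)$, and $q'$ is its conjugate. Matrix units are denoted by $m_{ij}$, and $|\cdot|$ is the Euclidean norm of a vector. The letters $c,C$ denote positive constants that depend at most on $q$, unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative \texorpdfstring{$L^p$}{Lp} spaces}
We use Haagerup's spaces $L^q(\N)$, with the trace functional $\tr$ on $L^1(\N)$; see \cite{PX,Terp}. We need three facts.
\begin{enumerate}[(L1)]
\item $L^q(\N)$ is uniformly convex, and its dual is $L^{q'}(\N)$. For $\sigma$-finite $\N$ these spaces form a complex interpolation scale \cite{Kosaki}. Any finite subset of $L^q(\N)$ lies in a $\sigma$-finite corner.
\item The odd power, or Mazur map, $M_{q,r}(u|x|)=u|x|^{q/r}$ is a bijection from $L^q(\N)$ to $L^r(\N)$ with inverse $M_{r,q}$. On the unit ball it is H\"older continuous with exponent $\min(1,q/r)$, with a constant independent of $\N$ \cite{Ricard}.
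\item An ultraproduct of spaces $L^q(\N_n)$ is a space $L^q(\widetilde\N)$, where $\widetilde\N$ does not depend on $q$. Adjoints, products and powers are computed coordinatewise \cite{Raynaud}.
\end{enumerate}

\subsection{Affine actions}
Given an action, we call a subset of $G$ \emph{bounded} if $b$ is bounded on it. A product of finitely many bounded sets is bounded. By (L1), a subgroup is bounded if and only if it has a fixed point. The cocycle identity gives the swap relation
\begin{equation}\label{eq:swap}
(\pi(g)-1)b(h)=(\pi(h)-1)b(g)\qquad\text{if }gh=hg .
\end{equation}
If $G$ has a finite generating set $S$, put $\delta(\xi)=\max_{s\in S}\|s\xi-\xi\|$. The action is \emph{uniform} if $\delta\ge1$ everywhere. The following standard lemma is due to Gromov \cite{Gromov}.

\begin{lemma}[Rescaling]\label{lem:gromov}
Suppose that an action of $G$ has no fixed point. For each $n$ one can move the origin and rescale so that $\delta(0)=2$ and $\delta\ge1$ on the ball of radius $n$. An ultraproduct of these actions is uniform.
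\end{lemma}
\begin{proof}
Otherwise every $\xi$ admits $\xi'$ with $\|\xi'-\xi\|\le n\delta(\xi)/2$ and $\delta(\xi')<\delta(\xi)/2$. Iterating gives a Cauchy sequence whose limit is a fixed point.
\end{proof}

\subsection{Clifford groups}
Let $n\ge3$ and $N=2^n$, and index matrices by $\F^n$. The real Pauli group $\mathsf E_n$ is generated by the translations $U_v$, $v\in\F^n$, and the matrices $\operatorname{diag}((-1)^{l(x)})$ with $l$ affine. It has order $2^{2n+1}$ and spans $M_N(\kk)$ over $\kk$. Let $K_n$ be its normalizer in $O_N(\kk)$. By \cite{NRS}, $K_n$ is the rational subgroup, of index two, of the real Clifford group, and $K_n/\mathsf E_n$ is the simple group $\Omega^+_{2n}(2)$. The latter has order at most $2^{2n^2-n}$.

Let $\mathsf H$ be the orthogonal Hadamard matrix. The group $K_n$ contains the Hadamard matrix on any even number of coordinates, and the following subgroups:
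\begin{itemize}
\item $Q_n$, the matrices $\operatorname{diag}((-1)^{\varphi(x)})$ with $\varphi$ a polynomial of degree at most $2$;
\item $Q_n'=\mathsf HQ_n\mathsf H$, whose elements commute with translations;
\item $D_n$, the permutation matrices given by $\mathrm{GL}_n(\F)$.
\end{itemize}
Let $\mathsf J_n$ be the set of antisymmetric elements of $\mathsf E_n$. They satisfy $J^2=-1$ and form a proportion $(1-2^{-n})/2\ge1/4$ of $\mathsf E_n$.

\begin{lemma}\label{lem:clifford}
\begin{enumerate}[(i)]
\item The sets $(1+J)K_n$ and $K_n(1+J)$ do not depend on $J\in\mathsf J_n$.
\item Every element of $K_n$ is a product of at most $36$ elements of $Q_n\cup D_n\cup Q_n'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix $(1+J)/\sqrt2$ is orthogonal and normalizes $\mathsf E_n$. The quotient of two such matrices has entries in $\kk$, so it lies in $K_n$.

(ii) The product map $Q_n\times D_n\times Q_n'\to K_n$ is two-to-one. Indeed, an element of $Q_n'\cap Q_nD_n$ commutes with translations and fixes the basis vector at $0$ up to sign, so it is $\pm1$. We have $|Q_n|=2^{1+n(n+1)/2}$ and $|D_n|\ge2^{n^2}/4$. Hence $\Xi=Q_nD_nQ_n'$ has density at least $1/4$ in $K_n$. The subgroup it generates contains $\mathsf E_n$ and has index at most $4$, so it is $K_n$ by simplicity. If some element had word length at least $12$ in $\Xi\cup\Xi^{-1}$, every third point of a geodesic would give five disjoint translates of $\Xi$, which is impossible.
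\end{proof}

\subsection{Construction of the matrix module}\label{sec:module}
Let $I=I_-\sqcup I_+$, where both parts are countably infinite. Let $X$ be the locally compact group of those $x\in\F^I$ that have finitely many nonzero coordinates in $I_-$. It contains the compact open subgroup $X_+=\F^{I_+}$ and the dense subgroup $V$ of finitely supported vectors. The crossed product
\[
\cR=L^\infty(X)\rtimes V
\]
is the hyperfinite $\mathrm{II}_\infty$ factor. We normalize its trace $\tau$ so that $e=1_{X_+}$ has trace $1$.

For finite $F\subset I$, the translations by $\F^F$ and the $\kk$-valued functions of the coordinates in $F$ generate a unital copy $M_F\subset\cR$ of $M_{2^{|F|}}(\kk)$. It contains groups $\mathsf E_F,Q_F,Q_F',D_F,K_F$ as above, which increase with $F$. We denote their unions by $\mathsf E,Q,Q',D,K$. Put
\[
e_F=1_{\{x:\ x_i=0\text{ for all }i\in I_-\setminus F\}},\qquad \A_F=M_Fe_F,\qquad \A=\bigcup_F\A_F .
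\]
We identify $\A_F$ with the matrix algebra $M_F$. On it, $\|a\|_2=\tau(a^*a)^{1/2}$ is a fixed multiple of the Hilbert--Schmidt norm. The module $\A$ is spanned over $\kk$ by $\mathsf Ee\mathsf E$. For $F\subset I_-$ we have $\tau(e_F)=2^{|F|}$.

\begin{lemma}[Flat form]\label{lem:flat}
Let $F_0\subset F\cap I_-$, and suppose that $|F_0|$ and $|F\cap I_\pm|$ are even. Then $K_Fe_{F_0}K_F\subset\A_F$ contains a matrix whose entries all equal $\pm\rho$, where $\rho$ is a power of $2$. The number $2^{|F|}\rho$ is the Hilbert--Schmidt norm of $e_{F_0}$ in $\A_F$.
\end{lemma}
\begin{proof}
The matrix $e_{F_0}$ is a tensor product of copies of $m_{00}$ on the coordinates in $(F\cap I_-)\setminus F_0$ and of identities on the others. Multiply on the left by $\mathsf H$ on all coordinates, and on the right by $\mathsf H$ on $(F\cap I_-)\setminus F_0$.
\end{proof}

Finally, let $\B$ be an algebra of subsets of a set $Y$. For a set $Z$, let $\cS(Z)$ be the set of \emph{simple} functions $Y\to Z$: those with finitely many values and with level sets in $\B$. We identify $\B$ with the ring $\cS(\F)$, and elements of $Z$ with constant functions. Define
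\[
A=\cS(\A),\qquad \K=\cS(K),\qquad \Sigma=\K\times\K .
\]
The group $\Sigma$ acts on the additive group $A$ by $(u,v)a=uav^{-1}$.

\section{Poincar\'e inequality for affine actions}\label{sec:poincare}
We first transfer a spectral comparison from $L^2$ to $L^q(\N)$. We then establish such a comparison for random Clifford translates, and use it to linearize cocycles.

\subsection{From \texorpdfstring{$L^2$ to $L^q$}{L2 to Lq}}
Put $\kappa=\min(q/2,2/q)$.

\begin{proposition}[Poincar\'e inequality from a spectral comparison]\label{prop:transfer}
Let $r,s$ be finitely supported random elements of a discrete abelian group $\mathsf A$. Suppose that
\begin{equation}\label{eq:comparison}
\E|1-\chi(r)|^2\le C_0\,\E|1-\chi(s)|^2\qquad\text{for every character }\chi\text{ of }\mathsf A .
\end{equation}
Then every isometric representation $\pi$ of $\mathsf A$ on $L^q(\N)$ satisfies
\[
\E\|\pi(r)\xi-\xi\|\le C(q,C_0)\,\|\xi\|^{1-\kappa}\max_s\|\pi(s)\xi-\xi\|^{\kappa},\qquad \xi\in L^q(\N),
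\]
where the maximum is over the values of $s$.
\end{proposition}
\begin{proof}
Let $f:\mathsf A\to L^q(\N)$ be finitely supported, with norm $1$ in $\ell^q(\mathsf A;L^q(\N))$. Write $\Delta_af=f(\cdot+a)-f$, and let $h=M_{q,2}\circ f$. By Plancherel's theorem and \eqref{eq:comparison},
\[
\E\|\Delta_rh\|_2^2\le C_0\,\E\|\Delta_sh\|_2^2 .
\]
The functions $(r,a)\mapsto f(a+r)$ and $(r,a)\mapsto f(a)$ are unit vectors in the $L^q$ space of a direct sum of copies of $\N$, where $r$ is weighted by its law. The Mazur map acts on them pointwise. Applying (L2) there, and in the same way for $s$, gives
\[
(\E\|\Delta_rf\|_q^q)^{1/q}\le C(\E\|\Delta_rh\|_2^2)^{\frac12\min(1,2/q)},\qquad
(\E\|\Delta_sh\|_2^2)^{1/2}\le C(\E\|\Delta_sf\|_q^q)^{\frac1q\min(1,q/2)} .
\]
Hence $(\E\|\Delta_rf\|_q^q)^{1/q}\le C(q,C_0)(\E\|\Delta_sf\|_q^q)^{\kappa/q}$. For a unit vector $\xi$, take $f(a)=|\Phi|^{-1/q}1_\Phi(a)\pi(a)\xi$ and let $\Phi$ run through F\o lner sets. Then $\|\Delta_af\|_q\to\|\pi(a)\xi-\xi\|$ for each $a$. The claim follows by homogeneity.
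\end{proof}

The estimate for $\Delta_sh$ plays the role of the chain rule in \cite{JW}. We use it in Ricard's form because we need every $q$ and no sharp constant. A spectral gap gives a linear inequality.

\begin{cor}\label{cor:gap}
Let $\mathsf A$ be a finite abelian group, and suppose that $\E|1-\chi(s)|^2\ge1$ for every nontrivial character $\chi$. Then every action of $\mathsf A$ on $L^q(\N)$ satisfies $\max_{\mathsf A}\|b\|\le C\max_s\|b(s)\|$.
\end{cor}
\begin{proof}
Let $r$ be uniform on $\mathsf A$, so that \eqref{eq:comparison} holds with $C_0=2$. Put $\xi=-\E b(r)$. Then $b(a)=\pi(a)\xi-\xi$, and
\[
\|\xi\|\le\E\|b(r)\|\le C\|\xi\|^{1-\kappa}\max_s\|b(s)\|^\kappa .
\]
Divide by $\|\xi\|^{1-\kappa}$ and use $\|b(a)\|\le2\|\xi\|$.
\end{proof}

\subsection{Auxiliary lemmas}
Let $\eps_x=(-1)^{\varphi(x)}$, $x\in\F^n$, where $\varphi$ is a uniformly random polynomial of degree at most $2$. These random variables are orthonormal.

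\begin{lemma}[Quadratic signs]\label{lem:signs}
\begin{enumerate}[(i)]
\item For $q\ge2$ and $y_x\in L^q(\N)$,
\[
\Bigl(\E\Bigl\|\sum_x\eps_xy_x\Bigr\|_q^q\Bigr)^{1/q}\le C_q\Bigl(\sum_x\|y_x\|_q^2\Bigr)^{1/2}.
\]
\item If $(c_x)$ is a nonzero family in a $\kk$-module, then $\PP(\sum_x\eps_xc_x\ne0)\ge1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By interpolation we may assume that $q=2m$. Expand the trace and apply H\"older's inequality. The $q$th power of the left side is at most $\sum\prod_{i\le2m}\|y_{x_i}\|_q$, summed over the tuples with $\sum_i\varphi(x_i)=0$ for all $\varphi$. For such a tuple, the rows of the $n\times2m$ matrix $(x_1,\dots,x_{2m})$ span a self-orthogonal subspace of $\F^{2m}$. This subspace lies in a self-dual code $\mathsf C$, and the number of such codes depends only on $m$.

Fix $\mathsf C$, and choose a set $T$ of $m$ coordinates onto which it projects bijectively. Since $\mathsf C=\mathsf C^\perp$, it also projects bijectively onto the complement of $T$. So the tuples with rows in $\mathsf C$ are parametrized by $(x_i)_{i\in T}$, and also by $(x_i)_{i\notin T}$. By the Cauchy--Schwarz inequality they contribute at most $(\sum_x\|y_x\|_q^2)^m$.

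(ii) Let $d$ be the dimension of the affine span of the support of $c$. We show by induction that the probability is at least $\prod_{j=1}^d(1-2^{-j})>1/4$. This is clear for $d=0$. Otherwise we restrict to the affine span and assume that $n=d$. Write $x=(x',x_d)$ and $\varphi(x)=\varphi'(x')+x_dl(x')$, where $\varphi'$ and the affine function $l$ are independent and uniform. The sum equals
\[
\sum_{x'}(-1)^{\varphi'(x')}c'_{x'},\qquad c'_{x'}=c_{x',0}+(-1)^{l(x')}c_{x',1}.
\]
If $x'$ lies in the projection of the support, then at most one value of $l(x')$ gives $c'_{x'}=0$, because $2$ is invertible. This projection affinely spans $\F^{d-1}$. Hence at most one of the $2^d$ choices of $l$ gives $c'=0$. For the others we apply the induction hypothesis.
\end{proof}

Let $\eps'$ be an independent copy of $\eps$. Applying (i) twice, first with $\N=L^\infty(\PP)$, we obtain for scalars $c_{xx'}$ and $q\ge2$
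\begin{equation}\label{eq:chaos}
|c|\le\Bigl(\E\Bigl|\sum_{x,x'}\eps_x\eps'_{x'}c_{xx'}\Bigr|^q\Bigr)^{1/q}\le C_q^2|c| .
\end{equation}
The next lemma has to treat all characters of the discrete group $\kk^S$, including the discontinuous ones.

\begin{lemma}[Spectral comparison]\label{lem:spectral}
Let $S$ be a finite set, and let $g$ be a random element of $\{\pm1\}^S$ such that
\begin{enumerate}[(a)]
\item $\E(\eta\cdot g)^2=|\eta|^2$ and $\E(\eta\cdot g)^4\le C_1|\eta|^4$ for all $\eta\in\R^S$;
\item $\PP(\sum_zg_zc_z\ne0)\ge c_1$ for every nonzero family $(c_z)_{z\in S}$ in a $\kk$-module.
\end{enumerate}
Let $r$ be a finitely supported random element of $\kk^S$ with $\E(\eta\cdot r)^2\le16|\eta|^2$ for all $\eta\in\R^S$. Let $t$ be uniform on $2^{-m}\Z\cap[0,1)$ and independent of $g$. If $m$ is large enough, then \eqref{eq:comparison} holds with $s=tg$ and a constant $C_0$ that depends only on $C_1$ and $c_1$.
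\end{lemma}
\begin{proof}
Fix $\chi$. For each sign vector $g$, write $\chi(2^{-m}g)=\exp(i2^{-m}\eta_g)$ with $|\eta_g|\le2^m\pi$. Summing a geometric series gives
\begin{equation}\label{eq:dirichlet}
\E_t|1-\chi(tg)|^2\ge c\min(1,\eta_g^2)
\end{equation}
with an absolute constant $c$. Let $\mathcal G=\{g:|\eta_g|\le1\}$ and $c_2=\min(c_1,1/(4C_1))$. If $\PP(g\notin\mathcal G)\ge c_2$, then \eqref{eq:comparison} follows from \eqref{eq:dirichlet}, since its left side is at most $4$.

Suppose that $\PP(g\notin\mathcal G)<c_2$. Apply (b) to the images of the basis vectors in $\kk^S/\operatorname{span}_\kk\mathcal G$. It shows that $\mathcal G$ spans $\kk^S$. So the basis vector at $z$ equals $\sum_{g\in\mathcal G}c_{z,g}g$, with $c_{z,g}\in2^{-j}\Z$ and $\sum_g|c_{z,g}|\le2^j$. There are finitely many possible sets $\mathcal G$, so we may take $j$ to depend only on $S$. Define $\eta\in\R^S$ by $\eta_z=\sum_gc_{z,g}\eta_g$. Then
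\[
\chi(a)=e^{i\eta\cdot a}\qquad\text{for all }a\in2^{j-m}\Z^S .
\]
For large $m$ this lattice contains the values of $r$, and so $\E|1-\chi(r)|^2\le16|\eta|^2$.

Now take $a=2^{j-m}g$ with $g\in\mathcal G$. We find that $\eta_g-\eta\cdot g\in2^{m-j}2\pi\Z$. This difference is at most $1+|S|2^j$ in absolute value, so it vanishes for large $m$. By (a) and the Paley--Zygmund inequality, $\PP(|\eta\cdot g|\ge|\eta|/2)\ge9/(16C_1)$. Hence $1\ge|\eta_g|\ge|\eta|/2$ with probability at least $c_2$. Then \eqref{eq:dirichlet} gives $\E|1-\chi(tg)|^2\ge cc_2|\eta|^2/4$. The conditions on $m$ did not involve $\chi$.
\end{proof}

The Poincar\'e inequality will control second differences in two different directions. The last lemma converts these into a difference in a single direction. In the integral group ring of an abelian group, write $\partial_y=[y]-[0]$. Let
\[
\mathcal U=\{(1,0),(0,1),(1,1),(1,-1)\}\subset\Z^2,
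\]
and let $u\mapsto u^\perp$ exchange the first two vectors and exchange the last two.

\begin{lemma}\label{lem:ideal}
Let $y_0=(1,0)\otimes(1,0)$. In the group ring of $\Z^2\otimes\Z^2$, the element $\partial_{y_0}^{256}$ lies in the ideal generated by the products $\partial_{u\otimes v}\,\partial_{u^\perp\otimes v^\perp}$ with $u,v\in\mathcal U$.
\end{lemma}
\begin{proof}
There are eight pairs $\{u\otimes v,u^\perp\otimes v^\perp\}$, and so $256$ ways to select one element from each. We claim that every selection generates $\Z^2\otimes\Z^2$. Let $Z$ be the quotient map by the subgroup it generates, and let $Z_{ij}$ be the images of the standard basis. One of $Z_{11},Z_{22}$ vanishes, and one of $Z_{12},Z_{21}$ vanishes. So the nonzero entries lie in one row or in one column, say in row $i$. The pairs with $u=(1,1)$ now show that one of $Z_{i1},Z_{i2}$ vanishes and that one of $Z_{i1}\pm Z_{i2}$ vanishes. Hence $Z=0$.

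For each selection, $\partial_{y_0}$ therefore lies in the ideal generated by the $\partial_y$ with $y$ selected. Multiplying over all selections, we see that $\partial_{y_0}^{256}$ lies in the ideal generated by products that contain one factor from each selection. Such a product involves both members of some pair. Otherwise one could select from each pair a member that does not occur in it, a contradiction.
\end{proof}

\subsection{Linearization of cocycles}
We use the notation of Section~\ref{sec:module}.

\begin{theorem}[Linearization]\label{thm:linear}
Let $\Sigma\ltimes A$ act on $L^q(\N)$ with $b=0$ on $\Sigma$. Let $F_n\subset I_-$ be finite sets of even cardinality, and let $h_n\in\cS(2^\Z)$. Suppose that $2^{|F_n|/2}\min h_n\to\infty$ and that
\[
\|b(th_ne_{F_n})\|\le1\qquad\text{for all }n\text{ and all }t\in\kk\cap[0,1].
\]
Then $L(a)=\lim_j2^{-j}b(2^ja)$ exists for every $a\in A$. The map $L$ is additive, and $\sup_{a\in A}\|b(a)-L(a)\|\le C$.
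\end{theorem}
\begin{proof}
Since $b$ vanishes on $\Sigma$, we have $b(\gamma a)=\pi(\gamma)b(a)$ for $\gamma\in\Sigma$ and $a\in A$. Extend $b$ and $\pi$ linearly to $\Z[A]$. Then $b(\zeta\partial_y)=\pi(\zeta)b(y)$ for $\zeta\in\Z[A]$ and $y\in A$.

Fix $a\in A$, and choose $n$ with $2^{|F_n|/2}\min h_n\ge2\max_Y\|a\|_2$. Choose a finite set $F\supset F_n$ with $|F|\ge4$ and $|F\cap I_\pm|$ even, such that $a$ takes values in $\A_F$. Choose a finite partition $\mathcal P\subset\B$ of $Y$ on whose atoms $a$ and $h_n$ are constant. We work in the subgroup $\A_F^{\mathcal P}$ of $A$, and put $N=2^{|F|}$. Let $J,J'$ be independent and uniform in $\mathsf J_F^{\mathcal P}$.

\emph{Step 1: second differences.} We claim that every $y\in\A_F^{\mathcal P}$ with $\max_Y\|y\|_2\le2\max_Y\|a\|_2$ satisfies
\begin{equation}\label{eq:second}
\E\|b(\partial_{JyJ'}\,\partial_y)\|\le C\|b(y)\|^{1-\kappa}.
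\end{equation}
Let $f$ be the flat form of $e_{F_n}$ from Lemma~\ref{lem:flat}, with entries $\pm\rho$. Identify $\A_F^{\mathcal P}$ with $\kk^S$, where $S=\mathcal P\times\F^F\times\F^F$, by dividing the matrix entries on an atom $B$ by $\rho h_n(B)$. In these coordinates, $y$ has Euclidean norm at most $N$ on each atom.

Let $g=\eps\,h_nf\,\eps'$, with $\eps,\eps'$ independent and uniform in $Q_F^{\mathcal P}$. This is a random sign vector in $\kk^S$. Its restrictions to the atoms are independent and symmetric. Therefore \eqref{eq:chaos} gives condition (a) of Lemma~\ref{lem:spectral} with an absolute constant. Lemma~\ref{lem:signs}(ii), applied twice on one atom, and symmetry give condition (b) with $c_1=1/32$.

For independent uniform $u,u'\in\mathsf E_F$ and real matrices $\eta_0,y_0$, Schur orthogonality gives $\E(\eta_0\cdot uy_0u')^2=|\eta_0|^2|y_0|^2/N^2$. Restricting $u$ and $u'$ to $\mathsf J_F$ costs at most a factor $16$. The contributions of different atoms are independent and centered. Hence $r=JyJ'$ satisfies $\E(\eta\cdot r)^2\le16|\eta|^2$.

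Lemma~\ref{lem:spectral} now yields \eqref{eq:comparison} with $s=tg$ and an absolute constant. Each value of $s$ is a $\Sigma$-translate of $th_ne_{F_n}$. So the swap relation \eqref{eq:swap} gives
\[
\|(\pi(s)-1)b(y)\|=\|(\pi(y)-1)b(s)\|\le2 .
\]
Proposition~\ref{prop:transfer}, applied to $\xi=b(y)$, proves \eqref{eq:second}.

\emph{Step 2: differences in one direction.} Let $k,k'$ be uniform in $K_F^{\mathcal P}$, with $k,k',J,J'$ independent. For $u=(u_1,u_2)\in\Z^2$ put $u(J)=u_1+u_2J$, and define
\[
y_{u,v}=u(J)\,kak'\,v(J').
\]
This gives a random homomorphism $u\otimes v\mapsto y_{u,v}$ from $\Z^2\otimes\Z^2$ to $A$. Let $u,v\in\mathcal U$. Since $J^2=J'^2=-1$, we have $y_{u^\perp,v^\perp}=\pm Jy_{u,v}J'$. By Lemma~\ref{lem:clifford}(i), applied on each atom, $y_{u,v}$ is independent of $(J,J')$. Moreover, $\|y_{u,v}\|_2\le2\|a\|_2$ pointwise. Also $\|b(y_{u,v})\|\le4\|b(a)\|$, because $y_{u,v}$ is a sum of at most four $\Sigma$-translates of $a$.

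Condition on $y_{u,v}$ and apply \eqref{eq:second}. The sign is irrelevant because $\partial_{-y}=-[-y]\partial_y$. Summing over $u,v\in\mathcal U$, we find a realization in which all sixteen norms $\|b(\partial_{y_{u,v}}\partial_{y_{u^\perp,v^\perp}})\|$ are at most $C\|b(a)\|^{1-\kappa}$. Lemma~\ref{lem:ideal} bounds $\|b(\partial_{kak'}^{256})\|$ by an absolute multiple of their sum. By equivariance, we have proved for $l=256$ that
\begin{equation}\label{eq:order}
\|b(\partial_a^{\,l})\|\le C_l\|b(a)\|^{1-\kappa}\qquad\text{for all }a\in A .
\end{equation}

\emph{Step 3: lowering the order.} Suppose that \eqref{eq:order} holds with $l+1$ in place of $l$, where $l\ge1$. The element $\partial_{2a}^{\,l}-2^l\partial_a^{\,l}$ equals $\partial_a^{\,l+1}$ times a fixed polynomial in $[a]$. Since $\|b(2^ja)\|\le2^j\|b(a)\|$, it follows that
\[
\bigl\|2^{-l(j+1)}b(\partial_{2^{j+1}a}^{\,l})-2^{-lj}b(\partial_{2^ja}^{\,l})\bigr\|\le C\,2^{-lj}2^{j(1-\kappa)}\|b(a)\|^{1-\kappa}.
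\]
The right side is summable in $j$. For $l\ge2$ we have $2^{-lj}b(\partial_{2^ja}^{\,l})\to0$, so \eqref{eq:order} holds for $l$. We descend to $l=1$, where the same estimate shows that $L(a)$ exists and
\begin{equation}\label{eq:almost}
\|b(a)-L(a)\|\le C\|b(a)\|^{1-\kappa}.
\end{equation}

By \eqref{eq:swap}, $(\pi(a')-1)b(2^ja)$ is bounded in $j$. Hence $L(a)$ is fixed by $\pi(A)$. Since $b(2^ja)=2^jL(a)+o(2^j)$, the cocycle identity shows that $L$ is additive. It is also $\Sigma$-equivariant, and $\|L(a)\|\le\|b(a)\|$. So $b'=(b-L)/2$ defines another action that satisfies the hypotheses, and its limit map is zero. Applied to $b'$, inequality \eqref{eq:almost} reads $\|b'(a)\|\le C\|b'(a)\|^{1-\kappa}$. Thus $b'$ is uniformly bounded.
\end{proof}

\section{Groups with prescribed fixed-point spectrum}\label{sec:groups}
Fix $P$ as in Theorem~\ref{main}. The set $\Theta=\{0\}\cup\{1/p:p\in P\}$ is compact, and $\sigma_*=\max\Theta<1/2$.

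\subsection{Construction of the group}
A Kazhdan group has no nonzero homomorphism to $\Z$, so it cannot scale the trace of a factor. We therefore let the scaling vary over a base space, where only a cocycle is needed.

\paragraph{The base.}
Let $\Lambda$ be the preimage of $\bar\Lambda=\Sp_4(\Z)$ in the universal cover of $\Sp_4(\R)$. Let $z$ generate the central kernel $\Z$ of $\Lambda\to\bar\Lambda$. The group $\Lambda$ has property (T) \cite[Section~1.7]{BHV}, and it carries a homogeneous quasimorphism equal to $1$ at $z$ \cite{BG}. Its integer part $\phi$ satisfies $\phi(z\mu)=\phi(\mu)+1$. Thus
\[
\alpha(\lambda,\bar\mu)=\phi(\lambda\mu)-\phi(\mu)
\]
is a well-defined integer cocycle on $\Lambda\times\bar\Lambda$. It is bounded for each fixed $\lambda$, and $\alpha(z,\cdot)=1$. Let $|\bar\mu|$ be a word length on $\bar\Lambda$, and choose an integer $d$ with $\sum_{\bar\mu}2^{-d|\bar\mu|}<\infty$.

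Let $Y=\bar\Lambda\times[0,1)\times\Theta$. For $\omega=(\bar\mu,t,\sigma)$ and $\alpha=\alpha(\lambda,\omega):=\alpha(\lambda,\bar\mu)$, define
\begin{gather*}
\lambda\omega=(\bar\lambda\bar\mu,\ t+4\sigma\alpha\bmod1,\ \sigma),\qquad w(\omega)=2^{-t-d|\bar\mu|},\\
\beta(\lambda,\omega)=-\lfloor t+4\sigma\alpha\rfloor+d\,(|\bar\lambda\bar\mu|-|\bar\mu|).
\end{gather*}
This defines an action of $\Lambda$ on the set $Y$, and
\begin{equation}\label{eq:weight}
2^{\beta(\lambda,\omega)}w(\lambda\omega)=16^{-\sigma\alpha(\lambda,\omega)}w(\omega).
\end{equation}
Hence $\beta$ is also an integer cocycle, bounded for each fixed $\lambda$. Let $Y_1,\dots,Y_m$ be the level sets of $\alpha(s,\cdot)$ and $\beta(s,\cdot)$, where $s$ runs over a finite symmetric generating set of $\Lambda$. Let $\B$ be the countable algebra generated by their $\Lambda$-translates. By the cocycle identity, all the functions $\alpha(\lambda,\cdot)$ and $\beta(\lambda,\cdot)$ are simple.

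\paragraph{A finitely generated ring.}
Let $I_0=\Z\sqcup(\Lambda\times\{1,\dots,m\})$, and let $\Pi$ be the diagonal projection onto $\Z_{<0}$. Consider the $I_0\times I_0$ matrices over $\B$ that have finitely many nonzero entries in each row and column, and whose commutator with $\Pi$ has finitely many nonzero entries. They form a ring. The matrices with finitely many nonzero entries form an ideal $\mathfrak I$ of it. Let $R$ be the unital subring generated by
\begin{itemize}
\item the permutation matrix $\mathsf t$ of the shift $i\mapsto i-1$ of $\Z$, and its inverse;
\item the permutation matrices of the left translations of $\Lambda\times\{1,\dots,m\}$ by the generators of $\Lambda$;
\item the matrix units $m_{0,(1,j)}$ and $m_{(1,j),0}$, for $1\le j\le m$;
\item the diagonal matrix $\Delta$ that vanishes on $\Z$ and has the entry $1_{\mu Y_j}$ at $(\mu,j)$.
\end{itemize}
Here each permutation fixes the remaining indices. The ring $R$ contains all matrix units and all the elements $1_{\mu Y_j}m_{00}$. So it contains $\mathfrak I$, which is generated as an ideal of $R$ by $m_{00}$.

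The group $\Lambda$ acts on matrices by $(\lambda r)(\lambda\omega)=\mathsf t^{\alpha(\lambda,\omega)}r(\omega)\mathsf t^{-\alpha(\lambda,\omega)}$. This action fixes the permutation matrices above and preserves $\mathfrak I$. It sends $\Delta$ to a conjugate of $\Delta$ by a left translation. So it preserves $R$, and $\Lambda$ acts on the group $H=\EL_4(R)$ generated by the elementary matrices.

\paragraph{The action on the module.}
Apply Section~\ref{sec:module} to $(Y,\B)$, with $I=\{1,2,3,4\}\times I_0$ and $I_-=\{1,2,3,4\}\times\Z_{<0}$. We also write $\Pi$ for the projection onto $I_-$. For $h\in H$ and $\omega\in Y$, the $I\times I$ matrix $h(\omega)$ is a continuous automorphism of $X$ that preserves $V$. It preserves Haar measure, because elementary matrices are involutions in characteristic $2$. So it induces a trace-preserving automorphism of $\cR$ that preserves $\mathsf E$.

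These automorphisms, applied pointwise, preserve $\K$ and $A$. Indeed, rows and columns are finite, so $h$ sends each element of $\mathsf E$ to a simple function with values in $\mathsf E$. Hence it sends $M_F$ into $\cS(M_{F'})$ for some finite $F'$, and it sends $K$ into $\K$. Also, $h(\omega)X_+$ is the kernel of $h(\omega)\Pi h(\omega)^{-1}$, and $h\Pi h^{-1}-\Pi$ has finitely many nonzero entries. So $h$ sends $e$ into $A$.

The matrix $\operatorname{diag}(\mathsf t,\mathsf t,\mathsf t,\mathsf t)$ induces an automorphism $\theta$ of $\cR$ that preserves $K$ and $\A$ and satisfies $\tau\circ\theta=16\tau$. Let $\Lambda$ act on $\K$ and $A$ by
\[
(\lambda u)(\lambda\omega)=\theta^{\alpha(\lambda,\omega)}(u(\omega)),\qquad
(\lambda a)(\lambda\omega)=2^{\beta(\lambda,\omega)}\theta^{\alpha(\lambda,\omega)}(a(\omega)).
\]
These formulas are compatible with the action of $\Lambda$ on $H$. So $\Sigma\rtimes(H\rtimes\Lambda)$ acts on $A$. Finally, let $O=O_8(\kk)$, and define the countable groups
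\[
\Gamma=\bigl(\Sigma\rtimes(H\rtimes\Lambda)\bigr)\times O,\qquad G=\Gamma\ltimes(A\otimes_\kk\kk^8).
\]
For $n\ge1$ put $F_n=\{1,2,3,4\}\times\{-n,\dots,-1\}$, so that $\theta^n(e)=e_{F_n}$. The relation that encodes $P$ is
\begin{equation}\label{eq:relation}
z^ne=h_ne_{F_n},\qquad h_n\in\cS(2^\Z),\qquad \tfrac12\,16^{-n\sigma}\le h_n(\bar\mu,t,\sigma)\le2\cdot16^{-n\sigma}.
\end{equation}
It follows from $\alpha(z^n,\omega)=n$ and $\beta(z^n,\omega)=-\lfloor t+4n\sigma\rfloor$.

\subsection{Actions without fixed point}
\begin{proposition}\label{prop:action}
For $p\in P$, the group $G$ acts without fixed point on $L^p(\mathcal M)$ for a hyperfinite algebra $\mathcal M$ of type $\mathrm{II}_\infty$.
\end{proposition}
\begin{proof}
Let $\sigma=1/p$ and $Y_\sigma=\bar\Lambda\times[0,1)\times\{\sigma\}$. The product of counting measure and Lebesgue measure on $Y_\sigma$ is $\Lambda$-invariant. Put $\mathcal M=L^\infty(Y_\sigma)\mathbin{\bar\otimes}\cR\otimes M_8(\mathbb C)$.

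On $L^p(\mathcal M)$, let $\Sigma$ act by left and right multiplication, $H$ by its pointwise automorphisms, and $O$ by left multiplication on $M_8(\mathbb C)$. Let $\Lambda$ act by
\[
(\lambda\xi)(\lambda\omega)=16^{-\sigma\alpha(\lambda,\omega)}\theta^{\alpha(\lambda,\omega)}(\xi(\omega)).
\]
Since $\theta$ multiplies $L^p$ norms by $16^\sigma$, this is an isometric representation of $\Gamma$. We have $w\in L^p(Y_\sigma)$. So $\iota(a_1,\dots,a_8)=w\sum_ia_i\otimes m_{i1}$ defines an additive map from $A\otimes\kk^8$ to $L^p(\mathcal M)$, and it is $\Gamma$-equivariant by \eqref{eq:weight}. Letting $A\otimes\kk^8$ act by translations through $\iota$, we obtain an action of $G$. The element $(e,0,\dots,0)$ acts by a nonzero translation.
\end{proof}

\subsection{Fixed points for the linear part}
\begin{proposition}\label{prop:gamma}
$\cF(\Gamma)=(1,\infty)$.
\end{proposition}
\begin{proof}
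Fix an action of $\Gamma$ on $L^q(\N)$. The subgroups $H$ and $\Lambda$ are bounded, by Propositions~\ref{prop:EL} and~\ref{prop:central}. The group $O$ contains $SO_8(\kk)$ with index two, and the latter is a lattice in the split group $SO_8(\mathbb Q_2)$, of rank $4$. Lattices in higher rank groups over local fields have a fixed point on every uniformly convex space \cite[Theorem~A]{dLdlS}; the non-archimedean case is due to Lafforgue and Liao. So $O$ is bounded.

It remains to bound the two copies of $\K$ in $\Sigma$. The argument is the same for both. By Lemma~\ref{lem:clifford}(ii), applied on the atoms of a partition, it suffices to bound $\cS(D)$, $\cS(Q)$ and $\cS(Q')$.

\emph{The group $\cS(D)$.} The kernel of $H\to\mathrm{GL}_4(R/\mathfrak I)$ consists of simple functions with values in the finitary linear group of $V$. Conversely, every such function is a product of transvections $1+fm_{ij}$ with $f\in\B$ and $i\ne j$ in $I$. Each transvection is an elementary matrix with entry in $\mathfrak I$, or a commutator of two such matrices. So the kernel is generated by these elementary matrices, and it is $H$-equivariantly isomorphic to $\cS(D)$.

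The map $(u,h)\mapsto(uh,h)$ therefore identifies the subgroup $\cS(D)\rtimes H$ of $\Gamma$ with $\EL_4(R')$, where
\[
R'=\{(r,r')\in R\times R:\ r-r'\in\mathfrak I\}.
\]
This ring is generated by the diagonal copy of $R$ and by $(m_{00},0)$. Proposition~\ref{prop:EL} shows that $\cS(D)$ is bounded.

\emph{The group $\cS(Q)$.} We identify it with the additive group of polynomials of degree at most $2$ with coefficients in $\B$. The conjugates of a fixed monomial $x_ix_j$, $i\ne j$, under $\cS(D)$ form a bounded set. They include all products $ll'$ of simple linear forms that are independent at each point of $Y$. For arbitrary simple linear forms $l,l'$, choose two coordinates $x_i,x_j$ that occur in neither. Then
\[
ll'=(l+x_i)(l'+x_j)+(l+x_i)x_j+x_i(l'+x_j)+x_ix_j .
\]
So all products of two linear forms lie in a bounded set, and these include $l=l^2$. A constant $f\in\B$ is the commutator of $fx_i$ with the translation in a fixed coordinate $i$. Hence the products of two simple affine forms lie in a bounded set.

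Now consider a finite subgroup $Q_F^{\mathcal P}$. Let $s=ll'$, where $l,l'$ are independent uniform affine forms in the variables of $F$, with coefficients constant on the atoms of $\mathcal P$. These products generate $Q_F^{\mathcal P}$. So a nontrivial character has the form $\chi(ll')=(-1)^{\mathsf b(l,l')}$ with $\mathsf b$ a nonzero bilinear form. Thus $\PP(\chi(s)=-1)\ge1/4$ and $\E|1-\chi(s)|^2\ge1$. Corollary~\ref{cor:gap} bounds $b$ on $Q_F^{\mathcal P}$, uniformly in $F$ and $\mathcal P$.

\emph{The group $\cS(Q')$.} The same proof applies in the Fourier basis. There $D$ acts by the contragredient representation, and the sign matrix $(-1)^{x_i}$ is a translation.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
In view of Proposition~\ref{prop:action}, the following statement completes the proof of Theorem~\ref{main}. The case $q=2$ gives property (T), and hence finite generation.

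\begin{theorem*}
Let $G$ act on $L^q(\N)$. If $q\notin P$, or if $\N$ is commutative, then the action has a fixed point.
\end{theorem*}
\begin{proof}
By Proposition~\ref{prop:gamma} we may assume that $b=0$ on $\Gamma$. Let $\delta_1,\dots,\delta_8$ be the standard basis of $\kk^8$, and identify $A$ with $A\otimes\delta_1$. Since $O$ permutes the basis, it suffices to show that $b$ is bounded on $A$.

\emph{Step 1: reduction to a linear map.} Let $t\in\kk\cap[0,1]$. By Lagrange's theorem, $1-(t/2)^2=t_1^2+\dots+t_4^2$ with $t_i\in\kk$. The vectors
\[
v_\pm=(0,t/2,\pm t_1,\pm t_2,\pm t_3,\pm t_4,0,0)
\]
are unit vectors orthogonal to $\delta_1$. The reflection in $v_\pm-\delta_1$ belongs to $O$ and sends $\delta_1$ to $v_\pm$. Since $v_++v_-=t\delta_2$, we get $\|b(ta)\|\le2\|b(a)\|$ for all $a\in A$. By \eqref{eq:relation},
\[
\|b(th_ne_{F_n})\|\le2\|b(e)\|,\qquad 2^{|F_n|/2}\min h_n\ge\tfrac12\,16^{n(1/2-\sigma_*)}\longrightarrow\infty .
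\]
After rescaling the action, Theorem~\ref{thm:linear} applies. So $b|_A$ is at bounded distance from the additive map $L(a)=\lim_j2^{-j}b(2^ja)$. This map is $\kk$-linear and is equivariant under $\Sigma$ and $\Lambda$. The $\Sigma$-orbit of $e$ spans $A$ over $\kk$, so it suffices to prove that $L(e)=0$.

Put $\nu(a)=\|L(a)\|$. This seminorm is invariant under multiplication by simple sign functions. By convexity,
\begin{equation}\label{eq:contraction}
\nu(fa)\le\max|f|\cdot\nu(a),\qquad f\in\cS(\kk),\ a\in A .
\end{equation}
For $F\subset I_-$, the number $\nu(fe_F)$ depends only on $f$ and $j=|F|$. We denote it by $\nu_j(f)$. Relations \eqref{eq:relation} and \eqref{eq:contraction} give
\begin{equation}\label{eq:slow}
\nu_{4n}(f)\le2\max|f|\cdot16^{n\sigma_*}\nu(e)=o(4^n).
\end{equation}
For disjoint finite sets $F,F'\subset I_-$ with $|F|=j$, put $y_x=L(fU_xe_FU_x)$ for $x\in\F^{F'}$. The projections $U_xe_FU_x$ are orthogonal and have sum $e_{F\cup F'}$. By Clifford invariance, for all quadratic signs $\eps$ and all $x\ne0$,
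\begin{equation}\label{eq:norms}
\|y_0\|=\|y_x\|=\nu_j(f),\qquad \|y_0+y_x\|=\nu_{j+1}(f),\qquad \Bigl\|\sum_{x'}\eps_{x'}y_{x'}\Bigr\|=\nu_{j+|F'|}(f).
\end{equation}

\emph{Step 2: the case $q\le2$.} Take $f=1$, $F=\emptyset$ and $F'=F_n$. Let $y'_x\in L^{q'}(\N)$ be unit vectors with $\tr(y'_xy_x)=\|y_x\|$. Orthonormality of the signs and Lemma~\ref{lem:signs}(i) for $q'$ give
\[
16^n\nu(e)=\E\tr\Bigl(\sum_x\eps_xy'_x\sum_x\eps_xy_x\Bigr)\le C\,4^n\nu_{4n}(1).
\]
By \eqref{eq:slow}, $\nu(e)=0$.

\emph{Step 3: disjointness for $q>2$.} Fix $f$ and $F$, and let $|F'|=4n-j$. By orthonormality, $\sum_xy_x^*y_x=\E|\sum_x\eps_xy_x|^2$, and the same identity holds for the adjoints. H\"older's inequality, \eqref{eq:norms} and \eqref{eq:slow} give
\[
\sum_{x\in\F^{F'}}\Bigl(\bigl\|y_x|y_0|^{q/2-1}\bigr\|_2^2+\bigl\||y_0^*|^{q/2-1}y_x\bigr\|_2^2\Bigr)\le2\|y_0\|^{q-2}\nu_{4n}(f)^2=o(16^n).
\]
The sum has $2^{-j}16^n$ terms. So there are vectors $x_n\ne0$ for which the corresponding term tends to zero. In the ultrapower given by (L3), the element $\tilde y=(y_{x_n})$ satisfies $\tilde y|y_0|^{q/2-1}=0$ and $|y_0^*|^{q/2-1}\tilde y=0$. Thus $\tilde y$ and $y_0$ have orthogonal right supports and orthogonal left supports. It follows that $\|y_0+\tilde y\|^q=\|y_0\|^q+\|\tilde y\|^q$. By \eqref{eq:norms} this says that $\nu_{j+1}(f)^q=2\nu_j(f)^q$. Hence
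\begin{equation}\label{eq:exact}
\nu(fe_{F_n})=16^{n/q}\nu(fe),\qquad f\in\cS(\kk).
\end{equation}

\emph{Step 4: the case $q>2$, $q\notin P$.} Let $\gamma=\operatorname{dist}(1/q,\Theta)>0$. Split $Y$ into the $\Lambda$-invariant sets $Y^+=\{\sigma<1/q\}$ and $Y^-=\{\sigma>1/q\}$. By \eqref{eq:relation},
\[
16^{n/q}h_n\ge\tfrac12\,16^{n\gamma}\ \text{ on }Y^+,\qquad 16^{n/q}h_n\le2\cdot16^{-n\gamma}\ \text{ on }Y^- .
\]
Taking $n$ large shows that $Y^\pm\in\B$. Put $a_\pm=1_{Y^\pm}e$. Invariance under $z^n$ and \eqref{eq:exact} give
\[
\nu(a_\pm)=\nu(1_{Y^\pm}h_ne_{F_n})=16^{n/q}\nu(h_na_\pm).
\]
By \eqref{eq:contraction}, we get $\nu(a_+)\ge\frac12\,16^{n\gamma}\nu(a_+)$ and $\nu(a_-)\le2\cdot16^{-n\gamma}\nu(a_-)$. So both vanish, and $\nu(e)=0$.

\emph{Step 5: the case $q>2$, $\N$ commutative.} Let $N=16^n$. The images $L(m_{xx'})$ of the matrix units of $\A_{F_n}$ are now functions. Let $s_n$ be the $L^q$ norm of $(\sum_{x,x'}|L(m_{xx'})|^2)^{1/2}$. By Lemma~\ref{lem:flat}, the flat forms of $e$ and $e_{F_n}$ in $\A_{F_n}$ have entries $\pm N^{-1}$ and $\pm N^{-1/2}$ respectively. Multiply them on both sides by random quadratic signs, and apply \eqref{eq:chaos} pointwise. This gives $\nu(e)\le CN^{-1}s_n$ and $\nu(e_{F_n})\ge N^{-1/2}s_n$. Hence $4^n\nu(e)\le C\nu_{4n}(1)$, and \eqref{eq:slow} again forces $\nu(e)=0$.
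\end{proof}

\section{Examples and Applications}\label{sec:appl}

\subsection{Classification of spectra}
The next proposition is the noncommutative form of compactness arguments of Fisher and Margulis (see \cite{BFGM}) and of Shalom \cite{Shalom00}. The comparison of nearby exponents follows Kalton and Ostrovskii \cite{KO}.

\begin{proposition}\label{prop:closed}
Let $G$ and $G_n$ be quotients of a finitely generated free group, and suppose that each relation of $G$ holds in $G_n$ for large $n$. If $q_n\to q\in(1,\infty)$ and $q_n\notin\cF(G_n)$ for all $n$, then $q\notin\cF(G)$.
\end{proposition}
\begin{proof}
Take actions of $G_n$ without fixed point on spaces $L^{q_n}(\N_n)$, normalized as in Lemma~\ref{lem:gromov} for the radius $n$. Their ultraproduct is a uniform action of $G$. By (L3), it remains to identify the ultraproduct of the spaces $L^{q_n}(\N_n)$ with that of the spaces $L^q(\N_n)$.

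Let $x_1+x_2+x_3=0$ in the unit ball of $L^q(\N_n)$, and write $x_j=u_jh_j^{1/q}$ with $h_j\in L^1(\N_n)_+$. Write a unit vector of $L^{q_n'}(\N_n)$ in polar form as $vk^{1/q_n'}$. The function
\[
\psi(\zeta)=\sum_{j=1}^3\tr\bigl(u_jh_j^{\zeta}\,v\,k^{1-\zeta}\bigr)
\]
is analytic and bounded by $3$ on the strip $0<\operatorname{Re}\zeta<1$ (see \cite{Terp}). It vanishes at $1/q$, so $|\psi(1/q_n)|\le C|q_n-q|$ by the Schwarz lemma. By duality,
\[
\Bigl\|\sum_{j=1}^3M_{q,q_n}(x_j)\Bigr\|_{q_n}\le C|q_n-q| .
\]
The bijections $M_{q,q_n}$ are thus asymptotically additive on bounded sets. They are also asymptotically homogeneous and norm-preserving. So they induce a surjective linear isometry between the two ultraproducts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:class}]
A discrete Kazhdan group is finitely generated and satisfies $2\in\cF(G)$. Proposition~\ref{prop:closed} with $G_n=G$ shows that $\cF(G)$ is open. Conversely, if $U$ is relatively open and contains $2$, apply Theorem~\ref{main} to $P=[2,\infty)\setminus U$.
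\end{proof}

\subsection{Finitely presented groups}
\begin{proof}[Proof of Corollary~\ref{cor:fp}]
Let $G$ be given by Theorem~\ref{main} for $P=\{p_1,\dots,p_m\}$. Let $G_n$ be defined by a finite generating set of $G$ and the relations of length at most $n$. By Proposition~\ref{prop:closed}, the exponents $2,q_1,\dots,q_m$ lie in $\cF(G_n)$ for large $n$. Since $G$ is a quotient of $G_n$, no $p_i$ lies in $\cF(G_n)$.
\end{proof}

\subsection{Examples}
\begin{example}[A single exceptional exponent]
For $P=\{p\}$, the group has fixed points at all exponents on both sides of $p$. So for $2<p<q$ there is no noncommutative version of the theorem of \cite{MS}, which turns an action on $L^p$ with unbounded orbits into such an action on $L^q$.
\end{example}

\begin{example}[Infinitely many components]
If $P\subset[3,4]$ is a Cantor set, then $\cF(G)$ is dense and has infinitely many components. If $P=[2+\epsilon,\infty)$, then $\cF(G)=(1,2+\epsilon)$, although $G$ has a fixed point on every commutative $L^q$ space.
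\end{example}

\begin{remark}
Theorem~\ref{main:class} describes the part of the spectrum in $[2,\infty)$. We do not classify spectra below $2$. Nor do we determine which spectra occur for finitely presented groups: there are only countably many such groups, so most sets in Theorem~\ref{main:class} do not.
\end{remark}

\appendix
\section{Fixed points for elementary groups}
The following result is a case of Mimura's work \cite{Mimura11,Mimura15}, which builds on \cite{Shalom06}. We include his argument, which is short in characteristic $2$.

\begin{proposition}\label{prop:EL}
Let $R$ be a finitely generated unital ring of characteristic $2$. Then $\cF(\EL_4(R))=(1,\infty)$.
\end{proposition}
\begin{proof}
Write $G=\EL_4(R)$, and let $e_{ij}(r)$ be the elementary matrices. We use two results. The pair $(\EL_2(R)\ltimes R^2,R^2)$ has relative property (T) \cite{Kassabov}. If a pair $(G_0,U)$ with $U$ normal has relative property (T), then for every isometric representation $\pi$ of $G_0$ on $L^q(\N)$ there are a finite set $S_0\subset G_0$ and a constant $C_\pi$ with
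\[
\sup_{u\in U}\|\pi(u)\xi-\xi\|\le C_\pi\max_{s\in S_0}\|\pi(s)\xi-\xi\|,\qquad\xi\in L^q(\N)
\]
\cite{Olivier}.

Fix an action of $G$. Let $U=e_{14}(R)e_{24}(R)$, and let $G_0\cong\EL_2(R)\ltimes R^2$ be generated by $U$, $e_{12}(R)$ and $e_{21}(R)$. Put $u=e_{14}(r)$ and $y=e_{34}(r)$. The element $y$ commutes with $G_0$. Applying the inequality above to $\xi=b(y)$, and using \eqref{eq:swap} on both sides, shows that $\|(\pi(y)-1)b(u)\|$ is bounded uniformly in $r$. Conjugation by $e_{13}(1)$ fixes $U$ and sends $y$ to $uy$. So the same argument bounds $\|(\pi(uy)-1)b(u)\|$. Hence $(\pi(u)-1)b(u)$ is bounded, and it equals $-2b(u)$ because $u^2=1$. All the subgroups $e_{ij}(R)$ are conjugate. Therefore $M=\prod_{i\le3}e_{i4}(R)$ and $M'=\prod_{i\le3}e_{4i}(R)$ have fixed points in every action on a noncommutative $L^q$ space.

Suppose that $q\notin\cF(G)$, and choose a finite generating set inside $M\cup M'$. By Lemma~\ref{lem:gromov} there are uniform actions on noncommutative $L^q$ spaces. Minimize $\|\xi-\eta\|$ over all such actions, all points $\xi$ fixed by $M$, and all points $\eta$ fixed by $M'$. The minimum is attained, by taking an ultraproduct of a minimizing sequence with base points $\xi$. If $(\xi',\eta')$ is a second minimizing pair in the same action, then strict convexity gives $\xi-\xi'=\eta-\eta'$. This vector is fixed by $\pi(M)$ and $\pi(M')$, hence by $\pi(G)$.

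The subgroup $\EL_3(R)$ normalizes $M$ and $M'$. So $h\mapsto h\xi-\xi=h\eta-\eta$ is a homomorphism on $\EL_3(R)$, and it vanishes because that group is perfect. Thus $\xi$ is fixed by all $e_{ij}(R)$ with $i\ne4$, and $\eta$ is fixed by all $e_{ij}(R)$ with $j\ne4$. Let $w\in G$ be the permutation matrix of the transposition $(1\,4)$. Then $(w\eta,w\xi)$ is a minimizing pair, so $\xi-w\eta$ is fixed by $\pi(G)$. Hence $\xi$ is also fixed by all $e_{ij}(R)$ with $j\ne1$. These subgroups together generate $G$, which contradicts uniformity.
\end{proof}

\section{Fixed points for the central extension}
\begin{proposition}\label{prop:central}
The preimage $\Lambda$ of $\Sp_4(\Z)$ in the universal cover of $\Sp_4(\R)$ satisfies $\cF(\Lambda)=(1,\infty)$.
\end{proposition}
\begin{proof}
Otherwise Lemma~\ref{lem:gromov} gives a uniform action on some $E=L^q(\N)$. By the mean ergodic theorem, the averages $\frac1n\sum_{j<n}\pi(z^j)$ converge strongly to a projection $\mathsf p$ onto the vectors fixed by $\pi(z)$. It commutes with $\pi(\Lambda)$, so the action splits over $\mathsf pE\oplus(1-\mathsf p)E$.

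By \eqref{eq:swap}, the vector $\mathsf pb(z)$ is fixed by $\pi(\Lambda)$. If it were nonzero, its unique norming functional would be invariant. Composing that functional with $\mathsf pb$ would give a nonzero homomorphism $\Lambda\to\mathbb C$, contrary to property (T). So the action on $\mathsf pE$ factors through $\Sp_4(\Z)$, and it has a fixed point by \cite[Theorem~A]{dLdlS}.

For the action on $(1-\mathsf p)E$, the points $\xi_n=\frac1n\sum_{j<n}(1-\mathsf p)b(z^j)$ satisfy
\[
g\xi_n-\xi_n=\frac1n\sum_{j<n}\pi(z^j)(1-\mathsf p)b(g)\longrightarrow0
\]
for every $g\in\Lambda$. So the action on $E$ is not uniform, a contradiction.
\end{proof}

\end{document}
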